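\documentclass{article}

\usepackage{amsthm, amsmath, amsfonts, amssymb}
\usepackage{hyperref}

\newtheorem{define}{Definition}[section]
\newtheorem{thm}[define]{Theorem}
\newtheorem{lemma}[define]{Lemma}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\emm}{\operatorname{em}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Matching minors control the blocker in every rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  The blocker $b(\cH)$ of a clutter $\cH$ is the family of its minimal
  transversals. If $\cH$ has a matching of size $k$ as a minor, then
  $|b(\cH)| \ge 2^k$. Yolov proved a converse for clutters of bounded rank.
  His bound is doubly exponential in the rank, and it becomes trivial once the
  rank is logarithmic in the number of edges.

  We remove the hypothesis on the rank. Let $\mu(\cH)$ be the largest size of
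  a matching minor of $\cH$, and let $M \ge 2$ be the sum of the sizes of its
  edges. We prove that
  \[
  \mu(\cH) \le \log_2 |b(\cH)| \le 5\,\mu(\cH) \log_2^3 M .
  \]
  The dependence on $\mu(\cH)$ is optimal, and one of the three logarithms is
  necessary. The same estimate holds for the traces of the blocker on any set
  of vertices. For fixed rank $r$ we also reduce the exponent in Yolov's bound
  by a factor of order $r$.

  The proofs give quasi-polynomial algorithms for Set Cover and SAT on
  instances without a large matching minor, with no bound on frequencies or
  clause lengths.
\end{abstract}

\section{Introduction}
\subsection{Previous work}
An induced matching with $k$ edges forces a graph to have at least $2^k$
maximal independent sets. Work of Farber~\cite{farber}, Balas and
Yu~\cite{balas_yu}, and Farber, Hujter and Tuza~\cite{fht} shows that this is
the only source of superpolynomial growth: an $n$-vertex graph with no induced
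$(k+1)K_2$ has $O(n^{2k})$ maximal independent sets. Alekseev~\cite{alekseev}
explained these bounds by showing that a graph has at least as many induced
matchings as maximal independent sets.

Yolov~\cite{yolov} carried this theory over to clutters, with minors in place
of induced subgraphs. He proved that the number of maximal independent sets of
a $(k+1)K_2$-minor-free clutter $\cH$ of rank $r$ is at most
\begin{equation}
  \label{eq:yolov}
  \sum_{m=0}^{k(2r-3)2^{r-2}} \binom{|\cH|}{m} \binom{r}{2}^m .
\end{equation}
In~\cite{yolov_width} he obtained a version for traces on a set of vertices,
again with an exponent depending on $r$, and used it to define minor-matching
hypertree width. That paper leaves open whether its algorithms really need
bounded rank. We know of no later improvement of~\eqref{eq:yolov} for general
clutters.

For fixed $k$ and $r$ the bound~\eqref{eq:yolov} is a polynomial in $|\cH|$,
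but it deteriorates quickly as $r$ grows. If $k \ge 1$ and
$r \ge \log_2|\cH| + 2$, it equals $(1+\binom r2)^{|\cH|}$. This is no better
than the bound $r^{|\cH|}$, which holds for every clutter of rank $r$.

\subsection{New results}
We show that matching minors determine the logarithm of the number of maximal
independent sets up to a polylogarithmic factor, whatever the rank.
All logarithms are to base $2$.

\begin{define}[Clutter and blocker]
  A \emph{clutter} $\cH$ is a finite family of finite sets, called
  \emph{edges}, none of which contains another. Its vertex set $V(\cH)$ is the
  union of the edges, its \emph{rank} is the largest size of an edge, and its
  \emph{length} is $\|\cH\| := \sum_{S \in \cH}|S|$. A subset of $V(\cH)$ is
  \emph{independent} if it contains no edge. The \emph{blocker} $b(\cH)$
  consists of the minimal sets that meet every edge. These are the complements
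  of the maximal independent sets.
\end{define}

\begin{define}[Matching minor]
  Let $A$ and $B$ be disjoint sets of vertices. The \emph{minor} of $\cH$
  obtained by \emph{deleting} $A$ and \emph{contracting} $B$ consists of the
  minimal members of $\{S \setminus B : S \in \cH,\ S \cap A = \emptyset\}$.
  We write $kK_2$ for a clutter made of $k$ disjoint edges of size two, and
  $\mu(\cH)$ for the largest $k$ such that $\cH$ has a $kK_2$ minor.
  For $X \subseteq V(\cH)$ we define $\mu_X(\cH)$ in the same way, but require
  each of the $k$ edges of the minor to meet $X$.
\end{define}

Write $\tr_X(b(\cH)) := \{T \cap X : T \in b(\cH)\}$. Our main result is the
following.

\begin{thm}
  \label{thm:main}
  Every clutter $\cH$ of length $M \ge 2$ satisfies
  \[
  2^{\mu(\cH)} \le |b(\cH)| \le M^{5\mu(\cH)\log^2 M}.
  \]
  More generally, for every $X \subseteq V(\cH)$,
  \[
  2^{\mu_X(\cH)} \le |\tr_X(b(\cH))| \le M^{5\mu_X(\cH)\log^2 M}.
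  \]
\end{thm}
\noindent
Thus a minor-closed class of clutters either contains every $kK_2$, and so has
blockers of exponential size, or has blockers of size $M^{O(\log^2 M)}$.

When the rank is fixed and $M$ is very large, \eqref{eq:yolov} is smaller than
the bound of Theorem~\ref{thm:main}. We improve~\eqref{eq:yolov} in that range
as well.

\begin{thm}
  \label{thm:rank}
  Let $\cH$ be a $(k+1)K_2$-minor-free clutter of rank $r \ge 2$. Then
  \[
  |b(\cH)| \le \sum_{m=0}^{k(3 \cdot 2^{r-2}-2)}
  \binom{|\cH|}{m}\binom{r}{2}^m .
  \]
\end{thm}
\noindent
For $r = 2,3,4,5$ the coefficient of $k$ is $1, 4, 10, 22$, against
$1, 6, 20, 56$ in~\eqref{eq:yolov}.

A clutter of $k$ disjoint edges of size $M/k \ge 2$ has $\mu(\cH)=k$ and
$|b(\cH)| = (M/k)^k$. The strongest conceivable form of
Theorem~\ref{thm:main} is therefore $|b(\cH)| \le M^{O(\mu(\cH))}$. We
conjecture that this is true. We do not prove it: our exponent is larger by a
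factor of order $\log^2 M$. Polynomial growth for all minor-closed classes that
exclude a matching is stated in a remark in~\cite{yolov},
but~\eqref{eq:yolov} yields it only for classes of bounded rank.

\section{Notation and preliminaries}
From now on $\cH$ is a clutter of length $M \ge 2$ with vertex set $V$, and $X$
is a fixed subset of $V$. The empty set is then independent. A reader
interested only in $|b(\cH)|$ may take $X = V$. We omit the braces around
single vertices, as in $Y \cup x$ and $S - x$. Taking complements shows that
$|\tr_X(b(\cH))|$ is the number of distinct sets $I \cap X$ with $I$ a maximal
independent set.

We describe matching minors by the expanded minor matchings of~\cite{yolov}.
We need a version relative to a set $Y$ of vertices that have already been
chosen for contraction.

\begin{define}[Expanded minor matching]
  \label{def:emm}
  Let $Y \subseteq V$. A set $\{(L_i,S_i)\}_{i=1}^k$ is an
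  \emph{expanded minor matching over $Y$} if
  \begin{enumerate}
  \item $L_i \subseteq S_i \in \cH$ and $|L_i| = 2$ for every $i$;
  \item $L_i$ is disjoint from $Y$ and from every $S_j$ with $j \ne i$;
  \item every edge inside $Y \cup \bigcup_i S_i$ contains some $L_i$.
  \end{enumerate}
  We drop the words ``over $Y$'' when $Y = \emptyset$. We denote by $\emm(Y)$
  the family of expanded minor matchings over $Y$ in which every $L_i$
  meets~$X$.
\end{define}
\noindent
We allow $k=0$. The empty matching lies in $\emm(Y)$ exactly when $Y$ is
independent. Also, $Y \subseteq Y'$ implies $\emm(Y') \subseteq \emm(Y)$.

The first two assertions below are from~\cite{yolov, yolov_width}. We include
their short proofs.

\begin{lemma}
  \label{lem:basic}
  Let $k = \mu_X(\cH)$. The largest size of a member of $\emm(\emptyset)$
  is~$k$. Moreover, $|\tr_X(b(\cH))| \ge 2^k$ and
  $|\emm(\emptyset)| \le (M^2/2)^k$.
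\end{lemma}
\begin{proof}
  Given an expanded minor matching, put $U = \bigcup_i S_i$ and
  $B = U \setminus \bigcup_i L_i$. Deleting $V \setminus U$ and contracting
  $B$ leaves exactly the edges $L_i$. Conversely, suppose that deleting some
  set $A$ and contracting some set $B$ leaves a matching $\{L_i\}$. Choose
  edges $S_i$ disjoint from $A$ with $S_i \setminus B = L_i$. Conditions 1
  and~2 are clear. Condition~3 holds because every edge inside $\bigcup_i S_i$
  avoids $A$. This proves the first assertion.

  Take a member of $\emm(\emptyset)$ of size $k$ and remove one vertex of each
  $L_i$ from $\bigcup_i S_i$. The result is independent, and an independent set
  containing it contains none of the removed vertices. As every $L_i$ meets
  $X$, the $2^k$ choices extend to maximal independent sets with different
  traces on $X$.

  Finally, there are at most $\binom M2$ pairs $(L,S)$ as in condition~1. Hence
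  $|\emm(\emptyset)| \le (\binom M2+1)^k \le (M^2/2)^k$.
\end{proof}

\section{Outline of the results}
A maximal independent set either contains a given vertex $x$, or contains
$S - x$ for some edge $S \ni x$. The proof of Theorem~\ref{thm:main} studies
trees built from such alternatives.

\begin{define}[Conflict tree]
  A \emph{flag} is a pair $(x,S)$ with $S \in \cH$ and $x \in S \cap X$. Its
  two \emph{sides} are $\{x\}$ and $S - x$. A \emph{conflict tree} is a finite
  rooted tree in which every internal node is labelled by a flag and has two
  children, the arcs to which are labelled by the two sides of that flag. For a
  node $t$, let $U_t$ be the union of the arc labels on the path from the root
  to $t$. The tree is \emph{over $Y$} if $Y \cup U_t$ is independent for every
  leaf $t$, and hence for every node $t$.

  For independent $Y$, let $d(Y)$ be the largest $h$ such that some conflict
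  tree over $Y$ has all its leaves at depth $h$. For other sets $Y$ put
  $d(Y) = -1$.
\end{define}
\noindent
There are at most $M$ flags. Lemma~\ref{lem:norepeat} below shows that $d(Y)$
is finite.

The first step shows that a large blocker forces a deep tree.

\begin{thm}[Prediction theorem]
  \label{thm:prediction}
  We have $|\tr_X(b(\cH))| \le \sum_{j=0}^{d(\emptyset)} M^j$.
\end{thm}
\noindent
This step adapts a known argument from online learning. Independent sets
define partial Boolean functions on the flags, and $d(\emptyset)$ is the
Littlestone dimension of this class. The proof runs Littlestone's standard
optimal algorithm~\cite{littlestone} and counts its possible sequences of
mistakes, as in~\cite{bps}. For partial classes see~\cite{ahhm, chhh}. Edges
with a marked vertex also serve as partial predictors in the recent duality
test of Elbassioni, Gajjala and Ray~\cite{egr}.

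The second step is the main one. It turns a large tree into many matching
minors.

\begin{thm}[Splitting theorem]
  \label{thm:splitting}
  Let $j \ge 0$ be an integer. If some conflict tree over $Y$ has at least
  $M^{2j}$ leaves, then $|\emm(Y)| \ge 2^j$.
\end{thm}
\noindent
The proof does not build a large matching directly. It produces so many
different matchings that they cannot all be small.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Put $k = \mu_X(\cH)$, $h = d(\emptyset)$ and $\lambda = \log M \ge 1$. The
  lower bound is in Lemma~\ref{lem:basic}. We claim that
  \begin{equation}
    \label{eq:depth}
    h \le 4k\lambda^2 .
  \end{equation}
  Suppose first that $k=0$. An edge of size at least two that meets $X$ would
  give a member of $\emm(\emptyset)$ of size one. So every flag has the form
  $(x,\{x\})$, and its side $\{x\}$ is not independent. Hence $h=0$, and
  Theorem~\ref{thm:prediction} shows that there is only one trace.

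  Now let $k \ge 1$ and $j = \lfloor h/(2\lambda) \rfloor$. There is a conflict
  tree over $\emptyset$ with $2^h \ge M^{2j}$ leaves. By
  Theorem~\ref{thm:splitting} and Lemma~\ref{lem:basic},
  \[
  2^j \le |\emm(\emptyset)| \le M^{2k}/2 .
  \]
  Therefore $j+1 \le 2k\lambda$ and $h < 2\lambda(j+1) \le 4k\lambda^2$, which
  proves~\eqref{eq:depth}. By Theorem~\ref{thm:prediction}, the number of
  traces is at most $M^{h+1} \le M^{5k\lambda^2}$.
\end{proof}

For Theorem~\ref{thm:rank} we keep the two-step plan of~\cite{yolov}. The gain
comes from remembering the order in which the pairs of a semi-matching are
found.

\begin{define}[Ordered semi-matching]
  A set $\{(L_i,S_i)\}_{i=1}^\ell$ is an \emph{ordered semi-matching} if it
  satisfies conditions 1 and~3 of Definition~\ref{def:emm} with
  $Y = \emptyset$, and can be indexed so that $L_j \cap S_i = \emptyset$ and
  $L_i \not\subseteq S_j$ whenever $i<j$.
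\end{define}

\begin{thm}[Ordered decomposition theorem]
  \label{thm:decomposition}
  The clutter $\cH$ has at least $|b(\cH)|$ ordered semi-matchings.
\end{thm}

\begin{thm}[Ordered matching theorem]
  \label{thm:matching}
  If $\cH$ has rank $r \ge 2$, then every ordered semi-matching of size $\ell$
  contains an expanded minor matching of size at least
  $\ell/(3 \cdot 2^{r-2}-2)$.
\end{thm}
\noindent
The edges of an ordered semi-matching are distinct, so at most
$\binom{|\cH|}{m}\binom r2^m$ ordered semi-matchings have size $m$. Together
with Lemma~\ref{lem:basic} for $X=V$, the last two theorems therefore give
Theorem~\ref{thm:rank}.

Counting semi-matchings cannot prove Theorem~\ref{thm:main}. To see this, take
a complete binary tree of depth $r-2$. Give each node $t$ its own pair $L_t$ of
vertices, and if $t$ is internal, label the two arcs leaving it by the two
vertices of $L_t$. Let $S_t$ consist of $L_t$ and the labels on the path from
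the root to $t$. The sets $S_t$ form a clutter of rank $r$ and length less than
$r2^{r-1}$. The internal nodes together with any set of leaves give an ordered
semi-matching, so there are at least $2^{2^{r-2}}$ of these. Yet there is no
$2K_2$ minor. Indeed, if $c$ is the last common ancestor of distinct nodes $s$
and $t$, then $S_c \subseteq S_s \cup S_t$, while $S_c$ has at most one vertex
outside $S_s$ and at most one outside $S_t$. So $S_s$ and $S_t$ cannot satisfy
both conditions 2 and~3 of Definition~\ref{def:emm}.

\section{Prediction and Splitting theorems}
We begin with a simple property of conflict trees.

\begin{lemma}
  \label{lem:norepeat}
  In a conflict tree over $Y$, let $t$ be a node labelled $(x,S)$ and let $t'$
  be a proper descendant of $t$ labelled $(x',S')$. Then $x \ne x'$.
\end{lemma}
\begin{proof}
  Suppose $x = x'$. If the path to $t'$ leaves $t$ by the side $\{x\}$, then
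  leaving $t'$ by the side $S'-x$ collects all of $S'$. If it leaves $t$ by the
  side $S-x$, then leaving $t'$ by the side $\{x\}$ collects all of $S$. In
  both cases some child $c$ of $t'$ has an edge inside $U_c$, a contradiction.
\end{proof}

\begin{proof}[Proof of the Prediction Theorem~\ref{thm:prediction}]
  Enlarging $Y$ cannot increase $d(Y)$. Also, for every independent set $Y$ and
  every flag $(x,S)$,
  \begin{equation}
    \label{eq:drop}
    \min\{d(Y \cup x),\ d(Y \cup (S-x))\} < d(Y).
  \end{equation}
  Otherwise we could join two trees of depth $d(Y)$ under a root labelled
  $(x,S)$ and obtain a deeper tree over $Y$.

  For independent $Y$ define
  \[
  G(Y) := \{x \in X : d(Y \cup x) = d(Y)\}.
  \]
  Each flag $(x,S)$ gives one \emph{successor} of $Y$. It is $Y \cup x$ if
  $x \notin G(Y)$, and $Y \cup (S-x)$ if $x \in G(Y)$. By the definition of
  $G(Y)$ and by~\eqref{eq:drop}, every successor $Y'$ satisfies $d(Y') < d(Y)$.
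  Let $\cY$ be the smallest family that contains $\emptyset$ and all
  independent successors of its members. Each set has at most $M$ successors,
  so $|\cY| \le \sum_{j=0}^{d(\emptyset)} M^j$.

  Let $I$ be a maximal independent set. Among the members of $\cY$ contained in
  $I$, choose $Y$ with $d(Y)$ least. Then no successor of $Y$ is contained in
  $I$. We claim that $I \cap X = G(Y)$, which proves the theorem.

  If $x \in (I \cap X) \setminus G(Y)$, then any edge through $x$ gives the
  successor $Y \cup x \subseteq I$. If $x \in G(Y) \setminus I$, then the
  maximality of $I$ gives an edge $S \ni x$ with $S - x \subseteq I$, and hence
  the successor $Y \cup (S-x) \subseteq I$. Both cases are impossible.
\end{proof}

The two sides of a flag may differ in many vertices, whereas a matching minor
needs two alternatives that differ by a single exchange. The next lemma
provides such alternatives, at the price of changing the edge.

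\begin{lemma}
  \label{lem:exchange}
  Let $(x,S)$ be a flag and let $Z \subseteq V$ be such that $Z \cup x$ and
  $Z \cup (S-x)$ are independent. Then there are an edge $E \ni x$ and a vertex
  $a \in E - x$ such that $Z \cup (E-x)$ and $Z \cup (E-a)$ are independent.
\end{lemma}
\begin{proof}
  Choose a minimal set $R \subseteq S-x$ such that $Z \cup R \cup x$ contains
  an edge, and let $E$ be such an edge. Since $Z \cup x$ is independent, we can
  pick $a \in R$. The set $Z \cup R$ is independent by hypothesis, and
  $Z \cup (R-a) \cup x$ is independent by minimality. Hence $E$ contains both
  $x$ and $a$. These two independent sets contain $Z \cup (E-x)$ and
  $Z \cup (E-a)$ respectively.
\end{proof}

Across a single exchange, the number of expanded minor matchings is
superadditive. The counting is modelled on Pajor's proof of the Sauer--Shelah
lemma~\cite{pajor}: an object that occurs on both sides can be extended.

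\begin{lemma}
  \label{lem:doubling}
  Let $x$ and $a$ be distinct vertices of an edge $E$, with $x \in X$. For
  every $Y \subseteq V$,
  \[
  |\emm(Y)| \ge |\emm(Y \cup (E-a))| + |\emm(Y \cup (E-x))| .
  \]
\end{lemma}
\begin{proof}
  Put $Y_x = Y \cup (E-a)$ and $Y_a = Y \cup (E-x)$, so that $x \in Y_x$ and
  $a \in Y_a$. Both $\emm(Y_x)$ and $\emm(Y_a)$ are contained in $\emm(Y)$. Let
  $\cS = \{(L_i,S_i)\}_i$ lie in both families, and put $U = \bigcup_i S_i$. We
  show that
  \[
  \cS^+ := \cS \cup \{(\{x,a\},E)\}
  \]
  lies in $\emm(Y)$. Condition~1 is clear, and the new pair meets $X$.

  No $L_i$ meets $Y_x \cup Y_a = Y \cup E$. In particular $E$ contains no
  $L_i$, so condition~3 over $Y_x$ gives $E \not\subseteq Y_x \cup U$. This
  means that $a \notin Y \cup U$. In the same way $x \notin Y \cup U$. Thus
  $\cS^+$ satisfies condition~2.

  An edge inside $Y \cup U \cup E$ that does not contain $\{x,a\}$ lies inside
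  $Y_x \cup U$ or inside $Y_a \cup U$. It therefore contains some $L_i$, and
  condition~3 holds.

  The pair $\{x,a\}$ meets both $Y_x$ and $Y_a$, so $\cS^+$ lies in neither
  $\emm(Y_x)$ nor $\emm(Y_a)$. The map $\cS \mapsto \cS^+$ is injective. Hence
  \begin{align*}
    |\emm(Y)| &\ge |\emm(Y_x) \cup \emm(Y_a)| + |\emm(Y_x) \cap \emm(Y_a)| \\
    &= |\emm(Y_x)| + |\emm(Y_a)| . \qedhere
  \end{align*}
\end{proof}

It remains to find one exchange that leaves a large tree on both of its sides.
Lemma~\ref{lem:exchange} gives an exchange at each internal node. That exchange
need not be compatible with anything below the node, but it is compatible with
the whole path above it. We therefore make the nodes that share an exchange the
leaves of the next tree.

\begin{proof}[Proof of the Splitting Theorem~\ref{thm:splitting}]
  We use induction on $j$, for all sets $Y$ at once. If there is a conflict
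  tree over $Y$, then $Y$ is independent and $\emm(Y)$ contains the empty
  matching. This settles $j=0$.

  Let $j \ge 1$ and let $T$ be a conflict tree over $Y$ with at least $M^{2j}$
  leaves. It has at least $M^{2j}-1$ internal nodes. For an internal node $t$
  labelled $(x,S)$, apply Lemma~\ref{lem:exchange} with $Z = Y \cup U_t$. This
  assigns to $t$ a triple $(x,a,E)$ such that
  \begin{equation}
    \label{eq:both}
    Y \cup (E-x) \cup U_t \quad\text{and}\quad Y \cup (E-a) \cup U_t
    \quad\text{are independent.}
  \end{equation}
  The number of possible triples is at most
  $\sum_{E \in \cH}|E|(|E|-1) \le M^2-1$. So one triple $(x,a,E)$ is assigned
  to all nodes of a set $A$ with
  \[
  |A| \ge \frac{M^{2j}-1}{M^2-1} \ge M^{2(j-1)} .
  \]
  The flags at the nodes of $A$ all have the same vertex $x$. By
  Lemma~\ref{lem:norepeat}, no node of $A$ is a proper descendant of another.

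  Consider the union of the paths in $T$ from the root to the nodes of $A$.
  Its leaves are exactly the nodes of $A$. As long as this tree has a node with
  only one child, replace that node by its child and discard the arc between
  them. Each remaining internal node keeps its flag and the labels of both its
  outgoing arcs. We obtain a conflict tree $T'$ with leaf set $A$. For
  $t \in A$, the union of the labels on the path to $t$ in $T'$ is a subset of
  $U_t$.

  By~\eqref{eq:both}, $T'$ is a conflict tree over $Y \cup (E-x)$ and also over
  $Y \cup (E-a)$. By induction, each of $\emm(Y \cup (E-x))$ and
  $\emm(Y \cup (E-a))$ has at least $2^{j-1}$ members.
  Lemma~\ref{lem:doubling} now gives $|\emm(Y)| \ge 2^j$.
\end{proof}

\section{Ordered decomposition and matching theorems}
The first proof is the recursion of Alekseev~\cite{alekseev} and
Yolov~\cite{yolov}, written as an encoding so that the order of the pairs is
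visible.

\begin{proof}[Proof of the Ordered Decomposition Theorem~\ref{thm:decomposition}]
  Fix a linear order on $V$, and let $I$ be a maximal independent set. We
  maintain an ordered semi-matching $\cS = \{(L_i,S_i)\}_i$, with
  $U = \bigcup_i S_i$, and a set $W \subseteq V \setminus U$. Call
  $K \subseteq W$ \emph{admissible} if every edge inside $U \cup K$ contains
  some $L_i$. The invariant is that $J := I \cap W$ is a maximal admissible
  subset of $W$. It holds at the start, when $\cS = \emptyset$ and $W = V$.

  While $W \ne \emptyset$, let $v$ be its first vertex and take one of two
  steps.
  \begin{enumerate}
  \item[(a)]
    If $J - v$ is a maximal admissible subset of $W - v$, replace $W$ by $W-v$.
  \item[(b)]
    Otherwise there is $u \in W \setminus (J \cup v)$ such that $(J-v) \cup u$
    is admissible. Since $J \cup u$ is not admissible, some edge
    $S \subseteq U \cup J \cup u$ contains no $L_i$. Every such edge contains
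    both $u$ and $v$, because $J$ and $(J-v) \cup u$ are admissible. Append
    $(\{u,v\},S)$ to $\cS$ and replace $W$ by $W \setminus S$.
  \end{enumerate}

  Step (a) clearly preserves the invariant. Consider step (b), and mark the new
  sets with primes. We have $U' \cup J' = U \cup J \cup u$, and every edge
  inside this set contains an old pair or $\{u,v\}$. So $J'$ is admissible.
  Since also $u,v \notin U$ and $S$ contains no old pair, $\cS'$ is an ordered
  semi-matching. For $w \in W' \setminus J'$, the maximality of $J$ gives an
  edge inside $U \cup J \cup w$ that contains no old pair. This edge misses $u$
  and lies inside $U' \cup J' \cup w$. Hence $J'$ is maximal.

  We show that the final set $\cS$ determines $I$. Step (b) is taken at $v$
  exactly when $v \in L$ for some $(L,S)$ in the final set, and then $(L,S)$ is
  the element appended. So the final set determines all the steps and all the
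  sets $U$ and $W$. The sets $J$ can now be recovered in reverse order,
  starting from $J=\emptyset$. Before a step (b) we have
  $J = J' \cup ((S \cap W) - u)$. Before a step (a) we have $J = J' \cup v$ if
  that set is admissible, and $J = J'$ if it is not. The first set $J$ is~$I$.
\end{proof}

The next proof uses the same two tools as~\cite{yolov}, a random choice of one
vertex from each pair and Tur\'an's theorem. We make the random choice first.
Because of the order, the graph that survives it has in expectation fewer edges
than vertices.

\begin{proof}[Proof of the Ordered Matching Theorem~\ref{thm:matching}]
  Let $\{(L_i,S_i)\}_{i=1}^\ell$ be indexed as in the definition, with
  $\ell \ge 1$. Let $\alpha$ be the largest size of an expanded minor matching
  contained in it, and put $q = r-2$. For each $j$ let
  \[
  N_j := \{i<j : L_i \cap S_j \ne \emptyset\}.
  \]
  The pairs $L_i$ are disjoint, so $|N_j| \le q$. For $i \in N_j$ we have
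  $|L_i \cap S_j| = 1$.

  For each $i$ choose $t_i \in L_i$ uniformly at random, and toss a coin that
  succeeds with probability $2^{|N_i|-q}$. All choices are independent. Call
  $j$ \emph{alive} if its coin succeeds and $t_i \in S_j$ for every
  $i \in N_j$. Each index is alive with probability $2^{-q}$. Let $\Gamma$ be
  the graph on the alive indices in which $i<j$ are adjacent when $i \in N_j$.

  Every stable set $K$ of $\Gamma$ indexes an expanded minor matching.
  Conditions 1 and~2 are immediate. For $i \notin K$, the set
  $\bigcup_{j \in K} S_j$ contains no vertex of $L_i$ other than $t_i$. Every
  edge inside this set contains some $L_i$, and so it contains one with
  $i \in K$. This is condition~3. Tur\'an's theorem now gives
  \begin{equation}
    \label{eq:turan}
    v(\Gamma)^2 \le \alpha\,\bigl(v(\Gamma) + 2e(\Gamma)\bigr).
  \end{equation}

  Put $\nu = \mathbb{E}\,v(\Gamma) = \ell 2^{-q}$. If $i$ is the $s$-th
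  smallest element of $N_j$, then $|N_i \cap N_j| \le s-1$, since all elements
  of $N_i$ are smaller than $i$. Therefore
  \[
  \mathbb{P}(i \text{ alive} \mid j \text{ alive})
  \le 2^{-|N_i \setminus N_j|}\, 2^{|N_i|-q} \le 2^{s-1-q}.
  \]
  Summing over $s \le q$ and over $j$ gives
  $\mathbb{E}\,e(\Gamma) \le (1-2^{-q})\nu$. Taking expectations
  in~\eqref{eq:turan}, we get
  $\nu^2 \le \mathbb{E}[v(\Gamma)^2] \le \alpha(3-2^{1-q})\nu$. Hence
  $\ell \le \alpha(3 \cdot 2^q-2)$.
\end{proof}

\section{Applications}
General algorithms for computing a blocker run in time quasi-polynomial in the
combined size of the input and the output~\cite{fk, egr}. Our proof gives a
direct algorithm, which also handles traces.

\begin{thm}
  \label{thm:algorithm}
  Given $\cH$ and $X$, one can compute in time
  $M^{O(1+\mu_X(\cH)\log^2 M)}$ a list of independent subsets of $X$ that
  includes $I \cap X$ for every maximal independent set $I$. In particular,
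  $b(\cH)$ can be computed in time $M^{O(1+\mu(\cH)\log^2 M)}$.
\end{thm}
\begin{proof}
  We have $d(Y) \ge 0$ exactly when $Y$ is independent. For $j \ge 1$, we have
  $d(Y) \ge j$ exactly when some flag $(x,S)$ satisfies $d(Y \cup x) \ge j-1$
  and $d(Y \cup (S-x)) \ge j-1$. This recursion tests whether $d(Y) \ge j$ in
  time $(2M)^jM^{O(1)}$. Trying $j=0,1,\ldots$ until the test fails computes
  $d(Y)$ in time $M^{O(1+h)}$, where $h=d(\emptyset)$.

  We can therefore generate the family $\cY$ and the sets $G(Y)$ from the proof
  of Theorem~\ref{thm:prediction} in time $M^{O(1+h)}$. We output those $G(Y)$
  that are independent, and~\eqref{eq:depth} bounds the running time. When
  $X=V$, the complements of the maximal independent sets on the list form
  $b(\cH)$.
\end{proof}

The reductions in~\cite{yolov} now apply without a bound on the rank. For
Weighted Set Cover with non-negative weights, take the available sets as
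vertices. For each element consider the family of sets that cover it, and let
$\cH$ consist of the minimal such families. Then $b(\cH)$ lists the minimal
covers, and a lightest one can be selected. For SAT, take the literals as
vertices and the minimal clauses as edges. The formula is satisfiable exactly
when some member of $b(\cH)$ contains no pair of opposite literals. Both
problems are thus solvable in quasi-polynomial time whenever $\mu(\cH)$ is at
most polylogarithmic in the size of the input.

Finally, we turn to minor-matching hypertree width~\cite{yolov_width}. A tree
decomposition of $\cH$ assigns a bag $B_t \subseteq V$ to each node $t$ of a
tree, so that every edge lies inside a bag and the bags containing any given
vertex form a subtree. Its minor-matching width is $\max_t \mu_{B_t}(\cH)$.

\begin{thm}
  Given $\cH$, non-negative vertex weights, and a tree decomposition of
  minor-matching width at most $k$, one can find an independent set of maximum
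  weight in time $M^{O(k\log^2 M)}$ times a polynomial in the size of the
  input.
\end{thm}
\begin{proof}
  Apply Theorem~\ref{thm:algorithm} to every bag. Call a choice of one set
  $A_t$ from each list \emph{consistent} if $A_s \cap B_t = A_t \cap B_s$ for
  all adjacent nodes $s$ and $t$. The union of a consistent choice meets each
  bag $B_t$ in exactly $A_t$. It is therefore independent, since every edge
  lies inside a bag. Conversely, every maximal independent set is the union of
  a consistent choice. Root the tree and count the weight of each vertex at the
  highest bag containing it. Dynamic programming from the leaves, with one
  state for each entry of each list, then finds a consistent choice of maximum
  weight.
\end{proof}

For this problem, then, the bound on the rank assumed in~\cite{yolov_width} can
be dropped if a decomposition is supplied and quasi-polynomial time is allowed.

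\end{document}
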